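# Nonuniqueness in Yamabe-type problems without the Ferrand–Obata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Case, Piccione and Wei proved a general nonuniqueness theorem for conformal metrics on which a conformally variational invariant is constant, both on finite covers and on the universal cover. Their proof rests on the noncompact Ferrand–Obata theorem. We give a short proof of the full theorem whose only inputs from conformal geometry are the classical theorems of Weyl–Schouten and Liouville. The solutions are distinguished by an explicit isometry invariant, which grows at least like the $n$-th root of the degree of the covering.

## 1. The theorem

Manifolds are connected. Metrics $h,h'$ are *homothetic* if $\Phi^*h=c^2h'$ for some diffeomorphism $\Phi$ and constant $c>0$.

We recall what we need from the framework of [1]. Let $n>2k\ge2$. A *conformally variational invariant* (CVI) of weight $-2k$ is a natural scalar Riemannian invariant $I$ with $I^{c^2h}=c^{-2k}I^h$ and, on closed $n$-manifolds,
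$$
\frac{d}{dt}\Big|_{t=0}\int I^{e^{2t\varphi}h}\,dV_{e^{2t\varphi}h}=(n-2k)\int \varphi\, I^h\,dV_h .
$$
Examples are the scalar curvature, the $Q$-curvatures and the renormalized volume coefficients. The associated scale-invariant energy is
$$
E(h)=\operatorname{Vol}(h)^{-\frac{n-2k}{n}}\int I^h\,dV_h .
$$

A *geometric cone* $U$ specifies, on each closed Riemannian manifold, an open cone of admissible conformal factors in $C^\infty$. The *$(I,U)$-Yamabe constant* $Y$ is the infimum of $E$ over these factors. (In [1], $E$ is also extended to factors that are not positive. The form of this extension does not matter here.)

A *geometric Aubin set* $\mathcal A$ is a set of closed Riemannian $n$-manifolds. Its definition includes the following properties, and we use no others.

- **(A1)** $\mathcal A$ is closed under finite connected coverings.
- **(A2)** On each member of $\mathcal A$, the infimum $Y$ is attained by a positive admissible factor. We call the resulting metric a *minimizer*.
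- **(A3)** On each member of $\mathcal A$, we have $0<Y\le Y(S^n)$. As in [1], $Y(S^n)$ is understood to be finite.

**Theorem 1** ([1, Theorems 1.5, 1.6 and 4.3]). *Let $I$ be a CVI, $U$ a geometric cone, and $\mathcal A$ a geometric Aubin set for $(I,U)$. Let $(M^n,g)\in\mathcal A$, and suppose that $\pi_1(M)$ has infinite profinite completion. Give every cover of $M$ the pulled-back conformal class.*

*Then there are a tower $\cdots\to M_2\to M_1\to M_0=M$ of finite regular covers of $M$, and minimizers $g_j$ on $M_j$ with constant $I$-curvature, such that:*

**(a)** *for every $j$, the pullbacks of $g_0,\dots,g_j$ to $M_j$ are pairwise nonhomothetic;*

**(b)** *if the universal cover $X$ of $M$ is not conformally equivalent to $\mathbb R^n$, the lifts of $g_0,g_1,\dots$ to $X$ are pairwise nonhomothetic.*

The lifts in (b) are periodic by construction. The applications in [1, Theorems 1.1–1.3] are deduced there from this theorem by exhibiting Aubin sets, and those deductions apply unchanged.

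### Previous work

Bettiol and Piccione [5], extending arguments of Hebey and Vaugon, introduced the tower construction for the scalar curvature. It was adapted to $Q$-curvatures in [3, 6]. Bettiol and Piccione pointed out that metrics which are distinct on a finite cover might become isometric on $X$. This is the main difficulty in Theorem 1.

Andrade, Case, Piccione and Wei overcame it in [1] and, for the scalar curvature, in [2]. Case and Takeuchi [7] carried their method over to CR geometry. These proofs construct, from hypothetical homotheties, a degenerating sequence of automorphisms of $X$. They then invoke the noncompact Ferrand–Obata theorem or its CR analogue. That theorem says that the conformal group acts properly unless the manifold is conformal to $S^n$ or $\mathbb R^n$.

The Ferrand–Obata theorem carries most of the weight of the argument. It has been proved using conformal capacities (Ferrand [9]), elliptic estimates (Schoen [15]), and Cartan connections (Frances [10]). I know of no earlier proof of (b) that avoids it.

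### What is new

We replace the Ferrand–Obata theorem, and the argument by contradiction leading to it, with the single inequality (3) below. The proof needs no fundamental domains, no topology on the conformal group, and no convergence of maps. It uses no lemma from [1], [2] or [5].

The point is that (b) needs much less than properness. It needs only a conformally invariant density with *positive integral*, and this density may vanish on large sets. If $M$ is not locally conformally flat, the Weyl or Cotton tensor supplies one at once. Otherwise the conformal radius does.

Both densities are known. The use of the Weyl tensor to build a possibly degenerate invariant metric is classical. The conformal radius describes the canonical metric of Kulkarni and Pinkall [12] (see also Apanasov [4]), and the finiteness proved in Section 3 is their nondegeneracy statement. We prove it from scratch. What is new is the comparison of these densities with the volume bound along the tower.

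Sections 2 and 3 contain the whole proof. Section 4 is an optional supplement, showing that the passage to a subtower in [1, 2] is unnecessary.

## 2. Proof of Theorem 1

We use one lemma, proved in Section 3.

**Lemma 2.** *Let $X$ be a simply connected conformal manifold of dimension $n\ge3$, conformally equivalent to neither $S^n$ nor $\mathbb R^n$. To each metric $h$ in the conformal class one can assign an upper semicontinuous function $\kappa_h\colon X\to[0,\infty)$, positive on a nonempty open set, so that*
$$
\kappa_{u^2h}=u^{-1}\kappa_h,\qquad \kappa_{\Phi^*h}=\kappa_h\circ\Phi \tag{1}
$$
*for all smooth $u>0$ and all conformal diffeomorphisms $\Phi$ of $X$.*

**The metrics.** Since its profinite completion is infinite, $\pi_1(M)$ has no smallest normal subgroup of finite index. Taking successive intersections gives a strictly decreasing chain of such subgroups, starting with $\pi_1(M)$. Let $M_j$ be the corresponding covers and $d_j\to\infty$ their degrees over $M$.

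By (A1) and (A2), there is a minimizer $g_j$ on $M_j$. Since the cone is open, $g_j$ is a critical point of $E$ in its conformal class. The variation formula then gives $\int\varphi\,(I^{g_j}-\bar I)\,dV_{g_j}=0$ for all $\varphi$, where $\bar I$ is the mean of $I^{g_j}$. So $I^{g_j}$ is constant, and it is positive by (A3).

Rescale $g_j$ to make this constant $1$. Then $E(g_j)=\operatorname{Vol}(g_j)^{2k/n}$, so (A3) gives
$$
I^{g_j}=1,\qquad \operatorname{Vol}(M_j,g_j)\le V:=Y(S^n)^{n/2k}. \tag{2}
$$
Because $I^{c^2h}=c^{-2k}I^h$, two metrics with $I=1$ are homothetic only if they are isometric.

**Part (a).** By (2), the positive numbers $v_j=\operatorname{Vol}(M_j,g_j)/d_j$ tend to $0$. Pass to a subsequence, keeping $j=0$, along which they strictly decrease. The pullbacks of $g_0,\dots,g_j$ to $M_j$ have $I=1$ and have the distinct volumes $d_jv_0,\dots,d_jv_j$. Hence they are pairwise nonhomothetic.

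**Part (b).** Since $\pi_1(M)$ is infinite, $X$ is noncompact, so Lemma 2 applies. Let $h_j$ be the lift of $g_j$ to $X$, and set
$$
K_j=\sup_X\kappa_{h_j}.
$$
An isometry between $h_i$ and $h_j$ is a conformal diffeomorphism of $X$, so by (1) it forces $K_i=K_j$.

Applying (1) to deck transformations shows that $\kappa_{h_j}$ descends to an upper semicontinuous function $\kappa_j$ on the compact manifold $M_j$. In particular $K_j<\infty$.

Put $a=\int_M\kappa_0^n\,dV_{g_0}>0$. By (1), the measure $\kappa_h^n\,dV_h$ on $X$ does not depend on $h$. Therefore
$$
a\,d_j=\int_{M_j}\kappa_j^n\,dV_{g_j}\le V K_j^{\,n}. \tag{3}
$$
Thus $K_j\to\infty$. Pass to a further subsequence, keeping $j=0$, along which $K_j$ strictly increases. This preserves (a). The metrics $h_j$ are now pairwise nonisometric, and hence pairwise nonhomothetic. ∎

## 3. Proof of Lemma 2

A *conformal map* means a smooth conformal local diffeomorphism. We use two textbook facts.

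- **Weyl–Schouten** [13, Chapter 7]. Under $h\mapsto u^2h$, the norm of the Weyl tensor $W$ is multiplied by $u^{-2}$. If $n=3$, the norm of the Cotton tensor $C$ is multiplied by $u^{-3}$. A metric is locally conformally flat if and only if $W\equiv0$ (for $n\ge4$) or $C\equiv0$ (for $n=3$).
- **Liouville** [8, Chapter 8]. For $n\ge3$, a conformal map from a connected open subset of $S^n$ to $S^n$ is the restriction of a Möbius transformation. By continuation of charts, every simply connected, locally conformally flat $n$-manifold therefore has a conformal map to $S^n$, its *developing map* [11].

**Case 1: $X$ is not locally conformally flat.** Take $\kappa_h=|W_h|_h^{1/2}$ if $n\ge4$, and $\kappa_h=|C_h|_h^{1/3}$ if $n=3$.

**Case 2: $X$ is locally conformally flat.** Let $B\subset\mathbb R^n$ be the open unit ball. Take $\kappa_h=1/\rho_h$, where $\rho_h$ is the *conformal radius*
$$
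\rho_h(x)=\sup\bigl\{\,|df_0|_h \;:\; f\colon B\to X\text{ conformal},\ f(0)=x\,\bigr\}\in(0,\infty].
$$
Here $|df_0|_h$ is the operator norm. The rules (1) are immediate from the definition.

For any such $f$ and any $p\in B$, the map $y\mapsto f(p+(1-|p|)y)$ shows that $\rho_h(f(p))\ge(1-|p|)\,|df_p|_h$. Since $f$ is open, $\rho_h$ is lower semicontinuous. So $\kappa_h$ is finite and upper semicontinuous.

It remains to show that $\rho_h$ is finite everywhere. Suppose instead that there are conformal maps $f_i\colon B\to X$ with $f_i(0)=x$ and $|(df_i)_0|_h\to\infty$. Choose a developing map $\delta\colon X\to S^n=\mathbb R^n\cup\{\infty\}$ with $\delta(x)=\infty$. We will invert $\delta$.

By Liouville's theorem, $T_i=\delta\circ f_i$ is a Möbius map sending $0$ to $\infty$. It is therefore an inversion followed by a similarity:
$$
T_i(y)=c_i+r_iA_i\frac{y}{|y|^2},\qquad c_i\in\mathbb R^n,\quad r_i>0,\quad A_i\in O(n).
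$$
It maps $B$ bijectively onto $\Omega_i=S^n\setminus\{z\in\mathbb R^n:|z-c_i|\le r_i\}$. In the chart $z\mapsto z/|z|^2$ at $\infty$, its derivative at $0$ is $A_i/r_i$. Hence $r_i\to0$. The sets $\Omega_i$ therefore cover $S^n\setminus\{q\}$ for some $q\in\mathbb R^n$.

The maps $s_i=f_i\circ T_i^{-1}\colon\Omega_i\to X$ satisfy $\delta\circ s_i=\mathrm{id}$ and $s_i(\infty)=x$. Each $\Omega_i\cap\Omega_j$ is connected: from any finite point $z$ in it, a ray perpendicular to both $z-c_i$ and $z-c_j$ reaches $\infty$ without leaving it. On a connected space, two lifts of the same map through the local diffeomorphism $\delta$ coincide once they agree at a point. So the $s_i$ glue to a map $s\colon S^n\setminus\{q\}\to X$ with $\delta\circ s=\mathrm{id}$.

The set $\delta^{-1}(q)$ is closed and discrete, so $X\setminus\delta^{-1}(q)$ is connected. On this set, $s\circ\delta$ and the identity are lifts of $\delta$ that agree at $x$, so they coincide. Thus every point other than $q$ has exactly one preimage under $\delta$. The point $q$ has at most one, since otherwise nearby points would have two.

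Hence $\delta$ is a conformal diffeomorphism onto $S^n$ or onto $S^n\setminus\{q\}\cong\mathbb R^n$. This contradicts the hypothesis. ∎

The proof of Theorem 1 is now complete.

**Remark.** The variational structure was used only to obtain (2). The rest of the argument applies to any natural scalar invariant of nonzero weight, and to any solutions of $I=1$ with $\operatorname{Vol}(M_j,g_j)=o(d_j)$. It is also quantitative. For example, if $n\ge4$ and $M$ is not locally conformally flat, (3) says that $\max|W_{g_j}|\ge(a\,d_j/V)^{2/n}$.

## 4. Supplement: no subtower is needed

Using the mean of $\kappa^n$ in place of its supremum gives a sharper statement.

**Proposition 3.** *Let $g,g'$ be conformal metrics on a closed manifold $N^n$, $n\ge3$, whose universal cover $X$ is conformal to neither $S^n$ nor $\mathbb R^n$. If the lifts $h,h'$ of $g,g'$ to $X$ are isometric, then $\operatorname{Vol}(N,g)=\operatorname{Vol}(N,g')$.*

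*Proof.* Let $h'=\Phi^*h$. As before, $\kappa_h$ and $\kappa_{h'}$ descend to bounded measurable functions $\kappa,\kappa'$ on $N$, and
$$
b:=\int_N\kappa^n\,dV_g=\int_N(\kappa')^n\,dV_{g'}>0 .
$$
Put $\mu=b/\operatorname{Vol}(N,g)$ and $\mu'=b/\operatorname{Vol}(N,g')$. The equations
$$
\Delta_gw=\kappa^n-\mu,\qquad \Delta_{g'}w'=(\kappa')^n-\mu'
$$
have bounded right-hand sides with mean zero. They therefore have solutions in $W^{2,p}(N)$ for every finite $p$, and these solutions are bounded.

Lift $w,w'$ to $X$ and set $\psi=w\circ\Phi-w'$. Then $\psi$ is bounded, and (1) gives
$$
\Delta_{h'}\psi=\mu'-\mu .
$$
In particular $\psi$ is smooth, by elliptic regularity.

Omori's maximum principle [14] implies that, on a complete manifold with sectional curvature bounded below, every smooth function $F$ bounded above satisfies $\inf\Delta F\le0$. It applies to $(X,h')$, which covers a closed manifold. Taking $F=\pm\psi$ gives $\mu=\mu'$, so the volumes agree. ∎

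The Euclidean case must be excluded: on a flat torus, $g$ and $4g$ have isometric lifts.

The towers in [1, 2, 5] are built so that $g_{j+1}$ has strictly smaller energy than the pullback of $g_j$. With the normalization $I=1$, this says exactly that $v_{j+1}<v_j$. If $X$ is not conformally Euclidean, Proposition 3 applied on each $M_j$ shows that *all* the lifted metrics are pairwise nonhomothetic.

In particular, this applies to the towers of solutions of the singular Yamabe problem on $S^n\setminus S^m$, $0\le m<(n-2)/2$, constructed in [5]. Bettiol and Piccione conjectured, at the end of Section 3 of [5], that these solutions are pairwise nonisometric. This was proved in [2] after passing to a subtower. Proposition 3 proves it for the whole tower.
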